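# A short proof of the stability of the Brunn–Minkowski inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christ proved that two Borel sets in $\mathbb R^d$ which nearly attain equality in the Brunn–Minkowski inequality nearly fill a pair of homothetic convex sets. We give a short direct proof from the Prékopa–Leindler inequality. It uses no symmetrization, induction on the dimension, affine normalization or compactness argument. It assumes no earlier stability theorem or characterization of equality, even in dimension one. It also gives the explicit rate $\delta^{1/(d(d+1))}$.

## 1. Introduction

We write $|\cdot|$ for Lebesgue measure in the relevant dimension and $\operatorname{co}$ for the convex hull. Recall that sums of Borel sets are Lebesgue measurable.

**Theorem 1.** *Let $d\ge1$ and let $\Lambda\subset(0,\infty)$ be compact. There are $\delta_0,C>0$, depending only on $d$ and $\Lambda$, with the following property. Let $A,B\subset\mathbb R^d$ be Borel sets of positive finite measure with $|A|/|B|\in\Lambda$, and put $m=\max(|A|,|B|)$. Suppose that $0<\delta\le\delta_0$ and*
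$$|A+B|^{1/d}\le |A|^{1/d}+|B|^{1/d}+\delta m^{1/d}.$$
*Then there are a compact convex set $Q$, scalars $\alpha,\beta>0$ and vectors $u,v$ such that $A\subset\alpha Q+u$, $B\subset\beta Q+v$ and*
$$|(\alpha Q+u)\setminus A|+|(\beta Q+v)\setminus B|<C\delta^{1/(d(d+1))}\,m .$$

With an unspecified $\varepsilon(\delta)\to0$ in place of $C\delta^{1/(d(d+1))}$, this is the main theorem of Christ [2]. The restriction to small $\delta$ is implicit there. It is necessary, as one sees by taking $B$ to be a ball and $A$ a ball together with a distant point.

### Previous results

In dimension one, sharp stability is the continuous form of Freiman's $3k-4$ theorem; see Ruzsa [13]. For convex sets, stability was proved by Diskant and by Groemer [11], and in sharp form by Figalli, Maggi and Pratelli [9]. For general sets in general dimension, the proofs I know are the following.

- **Christ [2]** uses Steiner and Schwarz symmetrization, induction on the dimension, the one-dimensional theorem, and a result on approximate functional equations from [3]. He also needs two compactness arguments and the characterization of equality for measurable sets. The last steps are carried out in [1].
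- **Figalli and Jerison [7]** obtained the first rate, by a longer induction on the dimension. In the notation of Theorem 2 below, their exponent is $(\tau/(8d|\log\tau|))^{3^d}$. In [8] they gave a more elementary proof for the case $|A|=|B|$ of Theorem 1.
- **Figalli, van Hintum and Tiba [5]** proved the best known result: the optimal exponent $1/2$, and a linear bound for $|\operatorname{co}A\setminus A|$. Their proof takes Christ's theorem as an input [5, §2]. Their transport argument [6] starts from sets already known to be close to their convex hulls.

The recent simplified proof of Prékopa–Leindler stability by Machado and Ramos [12] takes Brunn–Minkowski stability as an input.

### What is new

The contribution is the proof. Its exponent is better than that of [7] and weaker than the optimal one of [5]. There are two new steps.

1. One application of the Prékopa–Leindler inequality shows that, in every direction, the line sections of $A$ and $B$ are intervals up to a total error $O(\delta)$ (Section 2).
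2. Averaging over a set of almost periods turns this into an exact inclusion. The sumset contains the sum of two convex bodies which cover nearly all of $A$ and of $B$ (Section 3).

Section 4 finishes with standard arguments on convex bodies, which we give in full.

### Tools

We use the **Prékopa–Leindler inequality** [10]. Let $0<t<1$ and $s=1-t$. If $f,g,h\ge0$ are integrable on $\mathbb R^n$ and $h(tx+sy)\ge f(x)^tg(y)^s$ for all $x,y$, then
$$\int h\ge\Big(\int f\Big)^t\Big(\int g\Big)^s.$$
For indicator functions this is the Brunn–Minkowski inequality $|tA+sB|\ge|A|^t|B|^s$. We give $\mathbb R^0$ counting measure, so that $d=1$ needs no separate treatment.

We also use support functions $h_K(\theta)=\max_{x\in K}x\cdot\theta$, Carathéodory's theorem, and the elementary fact that $-K\subset dK$ for a convex body $K\subset\mathbb R^d$ with centroid $0$. See [14].

### Normalization

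We prove the theorem in the following form.

**Theorem 2.** *Let $d\ge1$ and $0<\tau\le\frac12$. There are $\delta_0,C>0$, depending only on $d$ and $\tau$, with the following property. Let $t\in[\tau,1-\tau]$, $s=1-t$ and $0<\delta\le\delta_0$. Let $A,B\subset\mathbb R^d$ be Borel sets with $|A|=|B|=1$ such that $S=tA+sB$ has $|S|\le1+\delta$. Then some compact convex set $Q$ with $|Q|\le1+C\delta^{1/(d(d+1))}$ contains a translate of $A$ and a translate of $B$.*

To deduce Theorem 1, put $\alpha=|A|^{1/d}$, $\beta=|B|^{1/d}$ and $t=\alpha/(\alpha+\beta)$. Then $t\in[\tau,1-\tau]$ for some $\tau=\tau(d,\Lambda)>0$. The sets $A/\alpha$ and $B/\beta$ have measure $1$, and
$$|tA/\alpha+sB/\beta|=|A+B|/(\alpha+\beta)^d\le(1+\delta)^d\le 1+2^d\delta .$$
Apply Theorem 2 to them and scale back.

From now on we are in the setting of Theorem 2. Constants depend only on $d$ and $\tau$, the constant $C$ may change from line to line, and $\delta$ is small in terms of $d$ and $\tau$.

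## 2. Line sections are nearly intervals

For compact $E\subset\mathbb R$, possibly empty, put
$$\gamma(E)=|\operatorname{co}E\setminus E|,\qquad \kappa(E)=\min\big(|E|,\gamma(E)\big).$$
The first lemma is a weak form of one-dimensional stability, stated so that it needs no hypothesis on the sets. Its proof is Schnirelmann's classical gap-filling argument.

**Lemma 3.** *There is $c=c(\tau)>0$ such that all compact $E,F\subset\mathbb R$ satisfy*
$$|tE+sF|\ge\big(|E|+c\,\kappa(E)\big)^t\,|F|^s .$$

*Proof.* We may assume that $a=|E|$ and $b=|F|$ are positive. We first show that if both sets have diameter at most $\ell$, then
$$|E+F|\ge|E|+|F|+\frac{|E|}{2\ell}\,\gamma(F).\tag{1}$$

Translate so that $\min E=0$, and put $\sigma=|E|/(2\ell)$. The continuous function $x\mapsto\sigma x-|E\cap[0,x]|$ vanishes at $0$ and at $2\ell$, and has positive derivative off $E$. So it attains its maximum over $[0,2\ell]$ at a point $e\in E\subset[0,\ell]$. Hence
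$$|E\cap(e,e+r)|\ge\sigma r\qquad\text{for }0<r\le\ell .$$

Outside the interval $e+\operatorname{co}F$, the set $E+F$ contains $(E\cap(-\infty,e))+\min F$ and $(E\cap(e,\infty))+\max F$. These have total measure $|E|$. Inside that interval it contains $e+F$. In each gap $(e+f,e+f+r)$ of $e+F$ it also contains $f+(E\cap(e,e+r))$, of measure at least $\sigma r$. Adding these contributions gives (1).

Now put $R=(2/\tau)^{1/\tau}$ and $c=\tau^2/(6R)<1$. If $\max(a,b)\ge R\min(a,b)$, then
$$|tE+sF|\ge\tau\max(a,b)\ge2a^tb^s,$$
which suffices because $\kappa(E)\le a$.

Otherwise let $g=\max(\gamma(E),\gamma(F))$. Apply (1) to $tE$ and $sF$, in both orders, with $\ell=a+b+g$. Since $\kappa(E)\le g$ and $\kappa(E)\le a$, we get
$$|tE+sF|-ta-sb\ \ge\ \frac{ts\min(a,b)}2\cdot\frac g{a+b+g}\ \ge\ \frac{\tau^2\min(a,b)}2\cdot\frac{\kappa(E)}{2a+b}\ \ge\ c\,\kappa(E).$$
Thus $|tE+sF|\ge t(a+c\kappa(E))+sb$, and the AM–GM inequality finishes the proof. ∎

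For a compact set $Z\subset\mathbb R^d$ and a unit vector $\theta$, the *sections of $Z$ in direction $\theta$* are
$$Z_y=\{r\in\mathbb R: y+r\theta\in Z\},\qquad y\in\theta^\perp .$$
Both $|Z_y|$ and $|\operatorname{co}Z_y|$ are upper semicontinuous in $y$, so $\kappa(Z_y)$ is measurable.

Fix compact sets $A'\subset A$ and $B'\subset B$ of measure at least $1-\delta$, and put $X=tA'$ and $Y=sB'$. Then
$$X+Y\subset S,\qquad |X+Y|\le2,\qquad \tau^d/2\le|X|,|Y|\le1 .$$

**Lemma 4.** *There is a constant $C_0>0$ such that, in every direction $\theta$,*
$$\int_{\theta^\perp}\kappa(X_y)\,dy\le C_0\delta\qquad\text{and}\qquad\int_{\theta^\perp}\kappa(Y_y)\,dy\le C_0\delta .$$

*Proof.* We have $(X+Y)_{ty+sy'}\supset tA'_y+sB'_{y'}$. By Lemma 3, the Prékopa–Leindler inequality on $\theta^\perp$ applies to
$$f(y)=|A'_y|+c\,\kappa(A'_y),\qquad g(y)=|B'_y|,\qquad h(y)=|(X+Y)_y| .$$
It gives
$$1+\delta\ge\Big(1-\delta+c\int\kappa(A'_y)\,dy\Big)^t(1-\delta)^s .$$
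So $\int\kappa(A'_y)\,dy\le C_0\delta$. Passing from $A'$ to $X$ multiplies this integral by $t^d\le1$. The bound for $Y$ is symmetric. ∎

## 3. A sum of convex bodies inside the sumset

**Proposition 5.** *There are convex bodies $K,L$ such that*
$$tK+sL\subset S\qquad\text{and}\qquad|A\setminus K|+|B\setminus L|\le C\delta^{1/d}.$$

The proof counts popular differences in the standard way [15], and then averages over almost periods, in the spirit of Croot and Sisask [4].

*Proof.* **Step 1: popular differences.** For $Z\in\{X,Y\}$ let $g_Z(x)=|Z\cap(Z-x)|$. This function is even, continuous and compactly supported, with $g_Z\le1$ and $\int g_Z=|Z|^2\le1$. Put $p=\tau^{4d}/96$ and
$$P=\{x: g_X(x)\ge p\ \text{ and }\ g_Y(x)\ge p\}.$$
Then $P$ is compact, $P=-P$, and $g_Xg_Y\le\mathbf 1_P+p(g_X+g_Y)$. By Fubini and Cauchy–Schwarz,
$$|P|+2p\ \ge\ \int g_Xg_Y\ =\ \int(\mathbf 1_X*\mathbf 1_Y)^2\ \ge\ \frac{|X|^2|Y|^2}{|X+Y|}\ \ge\ 3p .$$
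Hence $|P|\ge p$.

**Step 2: their small multiples are almost periods.** We claim that
$$|X\setminus(X-\lambda x)|\le4\lambda+C_0\delta\qquad\text{for all }x\in P,\ \lambda>0,\tag{2}$$
and symmetrically for $Y$. We may assume $x\ne0$. Write $x=r\theta$ with $r>0$ and $\theta$ a unit vector, and take sections in direction $\theta$.

Some section of $Y$ has measure at least $r/2$. Otherwise every section $E$ of $Y$ that meets $E-r$ has $\gamma(E)\ge r-|E|>|E|$, and so $\kappa(E)=|E|$. Lemma 4 would then give $g_Y(x)\le C_0\delta<p$, contrary to $x\in P$.

Let $\pi X$ be the projection of $X$ to $\theta^\perp$. Adding this section of $Y$ to each nonempty section of $X$ shows that
$$\tfrac r2\,|\pi X|\le|X+Y|\le2 .$$
(This observation also appears in [2, §3].) Every compact $E\subset\mathbb R$ satisfies
$$|E\setminus(E-\lambda r)|\le\min\big(|E|,\ \lambda r+\gamma(E)\big)\le\lambda r+\kappa(E).$$
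Taking $E=X_y$ and integrating over $y\in\pi X$ proves (2).

**Step 3: averaging.** Put $\eta=1/(8d)$. Define $\lambda$ by $\eta p\lambda^d=C_0\delta$, and let $W=\lambda P$. Then $\lambda\le C\delta^{1/d}$ and $C_0\delta\le\eta|W|$. Define
$$\varphi_X(x)=\frac{|\{w\in W: x+w\notin X\}|}{|W|},\qquad G_X=\{x:\varphi_X(x)\le\eta\},$$
and define $\varphi_Y$ and $G_Y$ likewise. The function $\varphi_X$ is continuous and equals $1$ outside a bounded set, so $G_X$ is compact. By Fubini and (2),
$$\eta\,|X\setminus G_X|\le\int_X\varphi_X=\frac1{|W|}\int_W|X\setminus(X-w)|\,dw\le C\delta^{1/d}.\tag{3}$$

The key property of $\varphi_X$ is that
$$\varphi_X(z)\le\varphi_X(x)+\varphi_X(x')+\eta\qquad\text{whenever }z\in[x,x'].\tag{4}$$
To see this, assume $x\neq x'$ and consider
$$N=\{w\in\mathbb R^d: x+w\in X,\ \ x'+w\in X,\ \ z+w\notin X\}.$$
Take sections in the direction of $x'-x$. The section $(z+N)_y$ lies in $\operatorname{co}X_y\setminus X_y$, and it also lies in a translate of $X_y$. So its measure is at most $\kappa(X_y)$. Lemma 4 gives $|N|\le C_0\delta\le\eta|W|$. If $z+w\notin X$, then $x+w\notin X$, or $x'+w\notin X$, or $w\in N$. This proves (4).

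By (4) and induction on $k$, we have $\varphi_X\le(2k-1)\eta$ at every convex combination of $k$ points of $G_X$. By Carathéodory's theorem,
$$\varphi_X\le(2d+1)\eta<\tfrac12\quad\text{on }\operatorname{co}G_X .$$
Likewise $\varphi_Y<\frac12$ on $\operatorname{co}G_Y$.

Now let $x\in\operatorname{co}G_X$ and $y\in\operatorname{co}G_Y$. More than half of all $w\in W$ have $x+w\in X$. Since $W=-W$, more than half have $y-w\in Y$. Some $w$ has both properties, so $x+y\in X+Y\subset S$.

Thus $K=t^{-1}\operatorname{co}G_X$ and $L=s^{-1}\operatorname{co}G_Y$ satisfy $tK+sL\subset S$. By (3),
$$|A\setminus K|\le\delta+t^{-d}|X\setminus G_X|\le C\delta^{1/d},$$
and similarly for $B\setminus L$. In particular $K$ and $L$ have positive volume. ∎

## 4. One convex set containing both sets

The next lemma is classical in substance. It is the Kneser–Süss proof of the Brunn–Minkowski theorem (see [14]) with the error term kept; compare Groemer [11]. Note that $h_{M-M}(\theta)$ is the width of a convex body $M$ in the unit direction $\theta$.

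**Lemma 6.** *Let $K,L$ be convex bodies with centroid $0$, let $M=tK+sL$, and let $0<\rho<\frac12$. If $|M|-|K|^t|L|^s\le\rho^{d+1}|M|$, then $|h_K-h_L|\le(4\rho/\tau)\,h_{M-M}$.*

*Proof.* Fix a unit vector $\theta$ and put $\omega=h_{M-M}(\theta)$. For $0<q<1$ define $k(q)$ by
$$|\{x\in K: x\cdot\theta\le k(q)\}|=q|K|,$$
and define $l(q)$ in the same way from $L$. These functions are increasing and $C^1$, and they extend continuously to $[0,1]$. The centroid condition says that $\int_0^1k=0$. So $h_K(\theta)=k(1)=\int_0^1qk'(q)\,dq$, and likewise for $L$. It therefore suffices to prove
$$\int_0^1|k'-l'|\le4\rho\omega/\tau .$$

The function $z=tk+sl$ increases through the interval $J=\{x\cdot\theta:x\in M\}$, which has length $\omega$. Also $k'+l'\le z'/\tau$. Let $\mu(r)$ be the $(d-1)$-dimensional measure of the slice $\{x\in M:x\cdot\theta=r\}$.

The slices of $K$ and $L$ at heights $k(q)$ and $l(q)$ have measures $|K|/k'(q)$ and $|L|/l'(q)$. By Brunn–Minkowski in dimension $d-1$,
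$$\mu(z)\,(k')^t(l')^s\ge|K|^t|L|^s .$$
By AM–GM,
$$z'-\tau\big(\sqrt{k'}-\sqrt{l'}\big)^2=(t-\tau)k'+(s-\tau)l'+2\tau\sqrt{k'l'}\ \ge\ (k')^t(l')^s .$$
Multiply by $\mu(z)$ and integrate. Since $\int_0^1\mu(z)z'=|M|$, we obtain
$$\tau\int_0^1\mu(z)\big(\sqrt{k'}-\sqrt{l'}\big)^2\le|M|-|K|^t|L|^s\le\rho^{d+1}|M| .\tag{5}$$

Let $I$ be the set of $q$ for which $z(q)$ is at distance at least $\rho\omega$ from both ends of $J$. Some slice of $M$ has measure at least $|M|/\omega$, and $M$ contains the cones joining this slice to a highest and a lowest point of $M$. Hence $\mu(z)\ge\rho^{d-1}|M|/\omega$ on $I$. By Cauchy–Schwarz and (5),
$$\Big(\int_I|k'-l'|\Big)^2\le\int_I\big(\sqrt{k'}-\sqrt{l'}\big)^2\cdot\int_0^12(k'+l')\le\frac{\rho^2\omega}\tau\cdot\frac{2\omega}\tau .$$
The integral of $|k'-l'|$ outside $I$ is at most that of $z'/\tau$, which is $2\rho\omega/\tau$. The total is at most $(\sqrt2+2)\rho\omega/\tau$. ∎

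It remains to rule out stray points of $A$ and $B$. Such a point would add a cap to the sumset; steps of this kind also appear in [1] and [7].

*Proof of Theorem 2.* Take $K,L$ from Proposition 5. Translate $A$ together with $K$, and $B$ together with $L$, so that $K$ and $L$ have centroid $0$. Put $M=tK+sL\subset S$ and $\varepsilon=\delta^{1/d}$. Then $|K|,|L|\ge1-C\varepsilon$, and
$$1-C\varepsilon\le|K|^t|L|^s\le|M|\le|S|\le1+\delta .$$
It follows that $|K|,|L|\le1+C\varepsilon$, and therefore
$$|K\setminus A|+|L\setminus B|+|S\setminus M|\le C\varepsilon .\tag{6}$$
Let $\rho=C_1\varepsilon^{1/(d+1)}$, where $C_1$ is a large constant. Then Lemma 6 applies for small $\delta$.

Fix $a\in A$ and a unit vector $\theta$, and put $\omega=h_{M-M}(\theta)$. Choose $b\in L$ with $b\cdot\theta=h_L(\theta)$, and let $L'=(1-\rho)b+\rho L\subset L$. The set $ta+s(L'\cap B)$ lies in $S$. By (6), if $C_1$ is large enough, its measure is at least
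$$s^d\big(\rho^d|L|-|L\setminus B|\big)>|S\setminus M| .$$
So $ta+sb'\in M$ for some $b'\in L'$. Since $h_M=th_K+sh_L$, this gives
$$t\big(a\cdot\theta-h_K(\theta)\big)\le s\,(b-b')\cdot\theta\le s\rho\,h_{L-L}(\theta)\le\rho\omega .$$
Lemma 6 gives $h_K(\theta)\le h_M(\theta)+4\rho\omega/\tau$. Hence $a\cdot\theta\le h_M(\theta)+5\rho\omega/\tau$. As $a$ and $\theta$ were arbitrary,
$$A\subset Q:=M+\frac{5\rho}\tau(M-M).$$
By symmetry, $B\subset Q$.

Finally, let $M_0$ be the translate of $M$ with centroid $0$. Then $M-M=M_0-M_0\subset(d+1)M_0$, so
$$|Q|\le\Big(1+\frac{5(d+1)\rho}\tau\Big)^d|M|\le1+C\delta^{1/(d(d+1))}.\qquad∎$$
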